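# Residual-based tests can miss a parameter change: limit theory for nearly integrated GARCH fits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parameter changes in GARCH models are commonly tested through cumulative sums of squared residuals. We show that these tests can be inconsistent when the quasi-likelihood is maximized over the usual parameter region. On a nonempty open set of Gaussian GARCH(1,1) alternatives, the powers of the residual CUSUM test and its self-normalized version tend to zero. Truncating the residuals does not restore consistency. These results follow from an exact limit theory for the quasi-maximum likelihood estimator near integration. We find the joint limit of $\sqrt n\hat\alpha$, $n\hat\omega$ and $n(\hat\alpha+\hat\beta-1)$, and the limits of the test statistics, as explicit functionals of the volatility path. One theorem covers structural breaks, stochastic volatility with leverage, and correctly specified nearly integrated GARCH models.

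## 1 Introduction

A standard way to check the stability of a volatility model is to fit it to the whole sample and look for a change in the level of the squared residuals. The resulting CUSUM test was studied by Lee et al. (2004) and Kulperger and Yu (2005). Song (2025) recently developed truncated versions that resist outliers, including one based on the self-normalization of Shao and Zhang (2010), and gave conditions for their consistency. Those conditions require the fitted variance to forget its past at a geometric rate, uniformly over the parameter set. For GARCH(1,1), this keeps $\beta$ a fixed distance below one.

It has long been suspected, however, that neglected changes push the estimates toward integration (Diebold, 1986; Lamoureux and Lastrapes, 1990). Mikosch and Stărică (2004) explained this effect for the Whittle estimator, and Hillebrand (2005) argued for it more generally. Nelson (1992) and Nelson and Foster (1994) studied nearly integrated filters with deterministic coefficients. Closest to our work, Jensen and Lange (2009) proved that the quasi-maximum likelihood estimator (QMLE) satisfies $\hat\alpha+\hat\beta\to1$ under certain stochastic volatility models. We are not aware of published rates or limits for the QMLE in these settings.

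The rate is what decides the power of a residual test. After a break, the fitted variance needs about $1/(1-\hat\beta)$ observations to adjust, while the CUSUM is divided by $\sqrt n$. We shall see that the QMLE puts $1/(1-\hat\beta)$ exactly on the scale $\sqrt n$.

As an illustration, let the observations be independent and normal with mean zero, and let their variance change at the midpoint. Fit a GARCH(1,1) model, starting the recursion at the sample second moment. By Theorem 2 below, the CUSUM statistic $T_n$ converges to the constant in Table 1. A doubling of the variance, or even of the standard deviation, is missed with probability tending to one.

**Table 1.** Limit of $T_n$ under a midpoint change. The 5% critical value is 1.358.

| variance after / before | 1/9 | 1/4 | 1/2 | 2 | 4 |
|---|---|---|---|---|---|
| limit of $T_n$ | 1.42 | 1.26 | 1.17 | 1.12 | 1.17 |
| limiting power | 1 | 0 | 0 | 0 | 0 |

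This paper makes three contributions. First, we obtain the rates and the joint limit of the global QMLE. In the correctly specified case, this is a GARCH counterpart of the local-to-unity theory of Chan and Wei (1987) and Phillips (1987). Second, we derive the limits of the naive and truncated test statistics, which stay bounded in probability under breaks of fixed size. Third, we exhibit an open set of GARCH alternatives with zero limiting power. A related phenomenon is the nonmonotonic power of tests for a mean shift (Vogelsang, 1999), which arises as the shift grows. Here the change is fixed and the sample grows.

Section 2 treats the estimator. Section 3 treats the tests and gives a remedy. Section 4 concludes, and the technical lemmas are in the Appendix.

## 2 The QMLE under changing volatility

### 2.1 Model and assumptions

Given observations $X_1,\dots,X_n$, put $Y_t=X_t^2$. For $\theta=(\omega,\alpha,\beta)$, define
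$$h_{t+1}=\omega+\alpha Y_t+\beta h_t,\qquad Q_n(\theta)=\sum_{t=1}^n\ell(Y_t,h_t),\qquad \ell(y,h)=\log h+\frac yh,$$
with $\ell(y,0)=\infty$. The initial value $h_1>0$ may depend on the data but not on $\theta$. The QMLE $\hat\theta=(\hat\omega,\hat\alpha,\hat\beta)$ is any measurable minimizer of $Q_n$ over $\Theta$, and $\hat h_t$ is the fitted variance. Here $\Theta$ is either $[0,\infty)^2\times[0,1]$ or its subset $\{\alpha+\beta\le1\}$. Accordingly, let $\mathcal C$ be $[0,\infty)\times\mathbb R$ or $[0,\infty)\times(-\infty,0]$.

Fix $0=u_0<\dots<u_J=1$ with $J\ge1$. Put $\lambda_j=u_j-u_{j-1}$ and $I_j=\{t:u_{j-1}<t/n\le u_j\}$, and write $j(u)=j$ for $u\in(u_{j-1},u_j]$. The data satisfy
$$Y_t=v_t\eta_t,\qquad \eta_t=\eta_{j,t}\quad\text{for }t\in I_j.$$
These variables and the filtration $\{\mathcal F_t\}$ may depend on $n$. Let $\Delta_t=v_{t+1}-v_t$, except that $\Delta_t=0$ at the last index of each regime $I_j$. We fix $p\ge6$ and assume the following.

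**A1.** For each $j$, $\{(\eta_{j,t},Z_{j,t})\}_{t\in\mathbb Z}$ is adapted, strictly stationary and ergodic, with a law not depending on $n$. We have $\eta_{j,t}>0$, $E\eta_{j,t}=1$, $\tau_j^2:=\operatorname{Var}\eta_{j,t}>0$, and $\eta_{j,t},\log\eta_{j,t},Z_{j,t}\in L^p$. Moreover,
$$d_{j,t}:=\eta_{j,t}-1+Z_{j,t}-Z_{j,t-1}$$
is a martingale difference sequence.

**A2.** $v_t>0$ is $\mathcal F_{t-1}$-measurable. For each $C>1$, with $\chi_t=\mathbf 1(C^{-1}\le v_i\le C\text{ for all }i\le t)$,
$$\sup_{n,t}\big\{\sqrt n\,\|\chi_t\Delta_t\|_p+n\,\|E(\chi_t\Delta_t\mid\mathcal F_{t-1})\|_p\big\}<\infty.$$

**A3.** In probability,
$$\max_t|v_t-v(t/n)|\to0,\qquad \sum_t(\Delta_t/v_t)^2\to q,\qquad h_1\to v_0\in(0,\infty).$$
The limits may be random. The function $v$ is positive and continuous on each $(u_{j-1},u_j]$, with finite positive right limits. Almost surely, either $v$ has a jump in $(0,1)$, or $q>0$ and $v$ is not Lipschitz on $(0,1]$.

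The decomposition in A1 is that of Gordin (1969). For the last assumption, put $S_j=E(\eta_{j,0}-1)Z_{j,0}$. Let $m_j(a)=a\sum_{i\ge0}(1-a)^i\eta_{j,-1-i}$ for $0<a\le1$, and $m_j(0)=1$. Define
$$L_j(c,w,a)=E\,\ell\big(\eta_{j,0},c+wm_j(a)\big)-1,\qquad L(c,w,a)=\int_0^1L_{j(u)}\big(c/v(u),w,a\big)\,du.$$

**A4.** $A:=\frac14\sum_j\lambda_j(\tau_j^2-2S_j)>0$. Almost surely, $L(c,w,a)>0$ for all $c,w\ge0$ and $0<a\le1$.

Thus no filter with $\beta<1$ fixed predicts as well as the level $v_t$ itself. The following proposition, proved in the Appendix, verifies A4 in all our applications.

**Proposition 1.** *Suppose that A1–A3 hold.*

*(i) If $E(\eta_{j,t}\mid\mathcal F_{t-1})=1$ for all $j$, then A4 holds with $Z_{j,t}=0$.*

*(ii) For each $C_0>1$, there is $\epsilon_0>0$ with the following property. Let $v$ be a step function with values $\bar v_1,\dots,\bar v_J$. Suppose that $\|\eta_{j,0}\|_4\le C_0$ and that $\lambda_j$, $\tau_j^2$ and $E(\eta_{j,0}\mid\mathcal F_{-1})$ are at least $1/C_0$. Then A4 holds whenever*
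$$\max_j\|Z_{j,0}\|_4\le\epsilon_0\min\Big\{1,\ \max_{i,j}|\log(\bar v_i/\bar v_j)|\Big\}.$$

**Remark 1.** If the convergence in A3 holds only jointly in distribution, then our theorems hold in distribution, by Skorokhod's representation theorem.

**Example 1 (parameter change).** Let regime $j$ be a stationary Gaussian GARCH(1,1) process with parameter $(\omega_j,\alpha_j,\beta_j)$, as in the alternative of Song (2025). Suppose that the variances $\bar v_j=\omega_j/(1-\alpha_j-\beta_j)$ are not all equal. Take $v_t=\bar v_j$ and $\eta_{j,t}=\sigma_{j,t}^2\varepsilon_t^2$, where
$$\sigma_{j,t+1}^2=1+\alpha_j\sum_{i\ge0}\beta_j^i(\eta_{j,t-i}-1).$$
If $\|\beta_j+\alpha_j\varepsilon_t^2\|_6<1$, then A1 holds with $Z_{j,t}=(\sigma_{j,t+1}^2-1)/(1-\alpha_j-\beta_j)$. As $\alpha_j\to0$, we have $\|Z_{j,0}\|_6=O(\alpha_j)$, locally uniformly in $\beta_j<1$. Proposition 1(ii) therefore applies when the $\alpha_j$ are small.

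**Example 2 (stochastic volatility).** Let $v_t=\bar v_j\exp\{U((t-1)/n)\}$ on $I_j$, where $U$ is a continuous Itô process with bounded coefficients and quadratic variation $q>0$ on $[0,1]$. Let $X_t=\sqrt{nv_t}\,\{W(t/n)-W((t-1)/n)\}$, where $W$ is a Brownian motion in the same filtration, arbitrarily correlated with $U$. Proposition 1(i) applies.

**Example 3 (nearly integrated GARCH).** Let $v_t$ be the conditional variance of a Gaussian GARCH(1,1) process with
$$\omega=\vartheta_1^0/n,\qquad \alpha=\kappa_0/\sqrt n,\qquad \alpha+\beta=1+\vartheta_2^0/n,$$
where $\kappa_0>0$ and $v_1=h_1=v_0$ is fixed. There is no parameter change. Since $\Delta_t=(\vartheta_1^0+\vartheta_2^0v_t)/n+\kappa_0v_t(\eta_t-1)/\sqrt n$, A2 holds and $q=2\kappa_0^2$. By Nelson (1990), the variance path converges weakly to the solution of
$$dv=(\vartheta_1^0+\vartheta_2^0v)\,du+\sqrt2\,\kappa_0v\,dW.$$
Remark 1 and Proposition 1(i) apply.

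### 2.2 Limit of the estimator

Set $v(0)=v_0$, $\tau^2(u)=\tau^2_{j(u)}$ and $r_j=v(u_{j-1})/v(u_{j-1}+)$. Define
$$\phi(x)=\log x+\frac1x-1,\qquad \psi(r)=\int_1^r\frac{\phi(x)}{x-1}\,dx,\qquad K=\frac q4+\sum_{j=1}^J\psi(r_j),\qquad \kappa=\sqrt{K/A}.$$
Next, let
$$z(u)=\begin{pmatrix}1/v(u)\\1\end{pmatrix},\qquad H=\int_0^1zz'\,du,\qquad \Lambda=\int_0^1\frac{dx}{xv_0+(1-x)v(0+)},$$
$$B=\begin{pmatrix}\Lambda-1/v(1)+\kappa^2\int_0^1\tau^2/v\,du\\[3pt] \log\{v(1)/v_0\}+v_0\Lambda-1+\frac12\kappa^2\int_0^1\tau^2\,du\end{pmatrix}.$$
By A3, $K>0$ and $H$ is positive definite. Let $\vartheta=(\vartheta_1,\vartheta_2)'$ be the unique minimizer of $\frac12x'Hx-B'x$ over $x\in\mathcal C$.

**Theorem 1.** *Under A1–A4,*
$$\big(\sqrt n\,\hat\alpha,\ n\hat\omega,\ n(\hat\alpha+\hat\beta-1)\big)\ \xrightarrow{P}\ (\kappa,\vartheta_1,\vartheta_2).$$

*Proof.* We use the coordinates $a=1-\beta$, $c=\omega/a$, $w=\alpha/a$ and $\zeta=(c,w-1)'$. For $n^{-1/4}\le\delta_n\to0$ and $C>1$, let
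$$\mathcal N_n=\{(n\delta_n)^{-1}\le a\le\delta_n,\ |\zeta|\le\delta_n\},\qquad \mathcal N_n(C)=\mathcal N_n\cap\{C^{-1}\le\sqrt n\,a\le C\}.$$
By Lemma 3, we can choose $\delta_n$ so that $P(\hat\theta\in\mathcal N_n)\to1$. By Lemma 2, there is a variable $Q_n^*$ free of $\theta$ such that
$$Q_n(\theta)-Q_n^*\ \ge\ (1+o_P(1))\Big\{Ana+\frac Ka+\sum_{t=1}^n\phi(w+c/v_t)\Big\}\tag{1}$$
uniformly on $\mathcal N_n$, with equality on each $\mathcal N_n(C)$. Comparing $\hat\theta$ with the point $\zeta=0$, $a=\kappa/\sqrt n$ gives
$$An\hat a+K/\hat a\le2\sqrt{AKn}\,(1+o_P(1)).$$
Hence $\sqrt n\hat a\to\kappa$, and so $\sqrt n\hat\alpha\to\kappa$.

Let $e_t=\beta^{t-\min I_j}$ for $t\in I_j$. Lemma 2 also shows that, uniformly on $\mathcal N_n(C)$ and in $t\in I_j$,
$$h_t=v(t/n)\{1+(r_j-1)e_t\}+o_P(1),\qquad h_{n+1}=v(1)+o_P(1).\tag{2}$$
Thus $\max_t(h_t+1/h_t)=O_P(1)$, and $h_t-v(t/n)\to0$ uniformly outside the first $n^{3/4}$ indices of each regime.

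Put $y_t=h_{t+1}/h_t-1=a(wY_t/h_t-1+c/h_t)$. Then $\max_t|y_t|=o_P(1)$. By (2) and the ergodic theorem, uniformly in $k$,
$$\sum_{t\le k}y_t^2h_t^{-i}=na^2\int_0^{k/n}\tau^2v^{-i}\,du+o_P(1),\qquad i=0,1.$$
Now sum the expansions
$$\log\frac{h_{t+1}}{h_t}=y_t-\frac{y_t^2}2+O(|y_t|^3),\qquad \frac1{h_t}-\frac1{h_{t+1}}=\frac{y_t-y_t^2+O(|y_t|^3)}{h_t}.$$
This gives two discrete Itô formulas:
$$\sum_{t\le k}y_t=\log\frac{h_{k+1}}{h_1}+\frac{na^2}2\int_0^{k/n}\tau^2du+o_P(1),\tag{3}$$
$$\sum_{t\le n}\frac{y_t}{h_t}=\frac1{v_0}-\frac1{v(1)}+na^2\int_0^1\frac{\tau^2}v\,du+o_P(1).\tag{4}$$
Since $\sum_t\beta^{t-1}y_t^2=o_P(1)$, summation by parts and (2) also yield
$$P_n:=\sum_{t\le n}\beta^{t-1}\frac{y_t}{h_t}=\frac1{h_1}-a\sum_{t=2}^n\frac{\beta^{t-2}}{h_t}+o_P(1)=\frac1{v_0}-\Lambda+o_P(1).\tag{5}$$

Now fix $a=\hat a$, and let a superscript $0$ denote evaluation at $\zeta=0$. The filter is affine in $\zeta$:
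$$h_t=h_t^0+\zeta'\dot h_t,\qquad \dot h_t=(1-\beta^{t-1},\ h_t^0-\beta^{t-1}h_1)'.$$
The gradient of $Q_n$ at $\zeta=0$ is $-B_n/\hat a$, where, by (3)–(5),
$$B_n=\sum_t\frac{y_t^0\dot h_t}{h_t^0}=\Big(\sum_t\frac{y_t^0}{h_t^0}-P_n^0,\ \sum_ty_t^0-h_1P_n^0\Big)'\xrightarrow{P}B.$$
By (2) and the ergodic theorem, the Hessian $\sum_t(2Y_t-h_t)h_t^{-3}\dot h_t\dot h_t'$ equals $n(H+o_P(1))$ uniformly for $|\zeta|\le\delta_n$. In terms of $x=n\hat a\zeta=(n\omega,n(\alpha+\beta-1))'$, we obtain
$$n\hat a^2(Q_n-Q_n^0)=-B_n'x+\tfrac12x'(H+o_P(1))x.$$
Locally, the constraint $\theta\in\Theta$ is $x\in\mathcal C$. Comparison with $x=0$ shows that $\hat x=O_P(1)$. Comparison with $x=\vartheta$ and strong convexity of the limit then give $\hat x\to\vartheta$. ∎

**Remark 2.** In Example 3, $\kappa=\kappa_0$, and Itô's formula gives $B=\int_0^1z\,dv/v$. Hence $\vartheta$ is the projection onto $\mathcal C$, in the norm defined by $H$, of
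$$\vartheta^0+\sqrt2\,\kappa_0H^{-1}\int_0^1z\,dW.$$
This is the maximum likelihood estimator of the drift from a continuous record of $v$. In Example 2 with $J=1$ and $v_0=v(0+)$, we get $\kappa^2=q/2$. The QMLE thus selects the balance between filtering noise and tracking error that Nelson and Foster (1994) studied for deterministic coefficients. A break adds $\psi(r_j)$ to the tracking error.

## 3 Behavior of the residual-based tests

### 3.1 CUSUM and self-normalized tests

Let $\hat\eta_t=Y_t/\hat h_t$ be the squared residuals. For a function $f$, let $\hat\tau_f^2$ be the sample variance of the $f(\hat\eta_t)$, and put
$$D_k=\sum_{t\le k}f(\hat\eta_t)-\frac kn\sum_{t\le n}f(\hat\eta_t),\qquad V_k=\sum_{t\le k}\Big(D_t-\frac tkD_k\Big)^2+\sum_{t>k}\Big(D_t-\frac{n-t}{n-k}D_k\Big)^2.$$
The test statistics are
$$T_n^f=\frac{\max_k|D_k|}{\sqrt n\,\hat\tau_f},\qquad SN_n^f=\max_{1\le k<n}\frac{nD_k^2}{V_k}.$$
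Their usual 5% critical values are 1.358 and 40.1. The naive statistics $T_n$ and $SN_n$ correspond to $f(x)=x$.

For a left-continuous function $g$ on $[0,1]$ with right limits and finitely many jumps, let $\Gamma(g)$ be its graph, completed by vertical segments at the jumps. Define
$$V_g(u,y)=\int_0^u\Big(g(x)-\frac xuy\Big)^2dx+\int_u^1\Big(g(x)-\frac{1-x}{1-u}y\Big)^2dx,\qquad \Psi(g)=\max_{(u,y)\in\Gamma(g)}\frac{y^2}{V_g(u,y)}.$$

**Theorem 2.** *Suppose that A1–A4 hold. Let $\bar\tau^2=\sum_j\lambda_j\tau_j^2$ and*
$$G(u)=\log\frac{v(u)}{v_0}+\int_0^u\Big(\frac{\kappa^2\tau^2}2-\vartheta'z\Big)dx,\qquad g(u)=\frac{G(u)-uG(1)}\kappa.$$
*Then*
$$T_n\xrightarrow{P}\|g\|_\infty/\bar\tau,\qquad SN_n\xrightarrow{P}\Psi(g),$$
*and both limits are finite almost surely.*

*Proof.* At $\hat\theta$, we have $y_t=\hat\alpha(\hat\eta_t-1)+(\hat\alpha+\hat\beta-1)+\hat\omega/\hat h_t$. Theorem 1, (2) and (3) therefore give, uniformly in $k$,
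$$\frac\kappa{\sqrt n}\sum_{t\le k}(\hat\eta_t-1)=\log\frac{\hat h_{k+1}}{v_0}+\int_0^{k/n}\Big(\frac{\kappa^2\tau^2}2-\vartheta'z\Big)dx+o_P(1).$$
By (2), up to a uniform $o_P(1)$ error, $\hat h_t$ passes monotonically from $v(u_{j-1})$ to $v(u_{j-1}+)$ in $o(n)$ steps of vanishing size, and follows $v$ elsewhere. Hence $\{(k/n,D_k/\sqrt n)\}$ converges to $\Gamma(g)$ in the Hausdorff metric, and $D_{\lfloor nu\rfloor}/\sqrt n\to g(u)$ in $L^2[0,1]$. Also $\hat\tau_f^2\to\bar\tau^2$, by (2) and the ergodic theorem. This proves the first limit.

The $L^2$ convergence gives $V_k/n^2=V_g(k/n,D_k/\sqrt n)+o_P(1)$ uniformly in $k$. The function $V_g$ is continuous. It has no zero, since otherwise $g$, and hence $v$, would be Lipschitz on $(0,1)$. It is thus bounded away from zero near the compact set $\Gamma(g)$, and the second limit follows. ∎

In Example 1, with $v_0$ nonrandom, both limits are constants. The limiting power is then zero or one, unless the limit equals the critical value.

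### 3.2 Tests based on truncated residuals

The next theorem includes $f(x)=\min(x,M)$ whenever $\eta_t$ has a continuous positive density.

**Theorem 3.** *Suppose that A1–A3 hold, the $\eta_t$ are i.i.d., $v_0$ is nonrandom, and $v_t=\bar v_j$ on $I_j$ for constants $\bar v_j$. Let $f$ be nondecreasing and Lipschitz, with $\tau_f^2=\operatorname{Var}f(\eta_1)>0$. Assume that $F(x)=Ef(x\eta_1)$ is twice continuously differentiable on $(0,\infty)$ and that $\gamma=F'(1)>0$. Put $\sigma_f^2=\operatorname{Var}\{f(\eta_1)-\gamma\eta_1\}$ and*
$$G_f(u)=\sum_{j:\,u_{j-1}<u}\int_1^{r_j}\frac{F(1/x)-F(1)}{x-1}\,dx-\gamma\int_0^u\vartheta'z\,dx,$$
$$g_f(u)=\frac{G_f(u)-uG_f(1)}\kappa+\sigma_fB^o(u),$$
*where $B^o$ is a standard Brownian bridge. Then*
$$T_n^f\xrightarrow{d}\|g_f\|_\infty/\tau_f,\qquad SN_n^f\xrightarrow{d}\Psi(g_f)<\infty.$$

*Proof.* We use the natural filtration, so that A4 holds by Proposition 1(i). Let $x_t$ be $h_t/v_t$, clipped to a compact interval in $(0,\infty)$ whose interior contains $1$ and all $r_j$. By (2), the clipping is inactive at $\hat\theta$ with probability tending to one. Consider
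$$R_k=\sum_{t\le k}\{f(\eta_t/x_t)-f(\eta_t)-F(1/x_t)+F(1)\}$$
as a function of $(\sqrt n\,a,\ na\zeta,\ h_1)$ in a compact box.

At a fixed point of the box, $R_k$ is a martingale. By (9) and (12) below, $\|x_t-1\|_6=O(e_t+n^{-1/4})$, so Burkholder's inequality gives $\|\max_k|R_k|\|_6=O(n^{1/4})$. Thus $P(\max_k|R_k|>\epsilon\sqrt n)=O(n^{-3/2})$ for each $\epsilon>0$. Differentiating the filter weights shows that $R_k$ has Lipschitz constant $O_P(n)$ in the first coordinate and $O_P(\sqrt n)$ in the other three, uniformly in $k$. A grid with respective meshes $n^{-0.6}$ and $n^{-0.1}$ has $O(n^{0.9})$ points. A union bound now gives $\max_k|R_k|=o_P(\sqrt n)$ uniformly over the box, and hence at $\hat\theta$.

By (9), at $\hat\theta$ and for $t\in I_j$,
$$x_t=1+(\hat r_j-1)e_t+\hat\zeta'z(t/n)+\hat w\xi_t/\bar v_j,$$
where $\hat r_j\to r_j$, $\hat\zeta=O_P(n^{-1/2})$ and $\max_t|\xi_t|=o_P(1)$. Taylor's formula gives, for a constant $\gamma_2$,
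$$F(1/x_t)=F\Big(\frac1{1+(\hat r_j-1)e_t}\Big)-\gamma\hat\zeta'z(t/n)-\gamma\frac{\xi_t}{\bar v_j}+\gamma_2\frac{\xi_t^2}{\bar v_j^2}+o_P(1)(e_t+\xi_t^2+n^{-1/2}).$$
Here $\xi_{t+1}=\beta\xi_t+a\bar v_j(\eta_t-1)$. Sum this recursion and its square over the first $k$ indices of the regime. The cross sum $\sum\xi_t(\eta_t-1)$ is $O_P(n^{1/4})$ by (13). Hence, uniformly in $k$,
$$\sum\xi_t/\bar v_j=\sum(\eta_t-1)+o_P(\sqrt n),\qquad \sum\xi_t^2/\bar v_j^2=k\hat a\bar\tau^2/2+o_P(\sqrt n).$$
The second sum has the same slope in every regime, so it cancels in $D_k$. The first combines with $\sum f(\eta_t)$ and produces $\sigma_fB^o$ by Donsker's theorem.

The first Taylor term, less $F(1)$, has constant sign on $I_j$. Its sum over $I_j$, divided by $\sqrt n$, tends to $\kappa^{-1}$ times the $j$th integral in $G_f$, and it accumulates over $o(n)$ indices. Finally, $\sqrt n\hat\zeta\to\vartheta/\kappa$ and $\hat\tau_f\to\tau_f$. Since $\gamma>0$, $g_f$ has an interior jump. We conclude as in Theorem 2. ∎

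### 3.3 Inconsistency and a remedy

**Corollary 1.** *Let the change occur at the midpoint, let $h_1=n^{-1}\sum_tX_t^2$, and test at the 5% level.*

*(i) There is a nonempty open set of pairs of distinct Gaussian GARCH(1,1) parameters, with all coordinates positive, on which the powers of $T_n$ and $SN_n$ tend to zero.*

*(ii) For independent centered normal observations whose variance changes from 1 to 2, the limiting power of $T_n^f$ with $f(x)=\min(x,9)$ is less than $10^{-3}$.*

*Proof.* Consider first the data in (ii). Here $v_0=3/2$, $A=1/2$ and $K=\psi(3/2)+\psi(1/2)\approx0.1539$, so $\kappa\approx0.5547$. Further,
$$H=\begin{pmatrix}5/8&3/4\\3/4&1\end{pmatrix},\qquad B\approx\begin{pmatrix}0.77250\\0.81179\end{pmatrix},\qquad \vartheta=H^{-1}B\approx\begin{pmatrix}2.618\\-1.152\end{pmatrix}.$$
The function $\kappa g$ runs linearly from $-0.405$ to $-0.877$ on $(0,\frac12]$, and from $-0.183$ to $0$ on $(\frac12,1]$. Hence
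$$\|g\|_\infty/\bar\tau\approx1.117<1.358,\qquad \Psi(g)\approx11.4<40.1.$$
In Example 1, let $(\bar v_1,\bar v_2)\to(1,2)$ and $\alpha_j\downarrow0$, with $\beta_j$ in a compact subset of $(0,1)$. Then A4 eventually holds, $\tau_j^2\to2$ and $S_j\to0$. The limits in Theorem 2 are continuous in these quantities, so both strict inequalities persist. This proves (i).

For (ii), normal moments give $\tau_f\approx1.379$ and $\sigma_f\approx0.130$. Since $0\le F'\le1$, the $j$th integral in $G_f$ is $-\rho_j\log r_j$ with $\rho_j\in[0,1]$, and $\gamma\le1$. The piecewise linear function $G_f(u)-uG_f(1)$ equals $-0.405\rho_1$ at $0+$, and $-0.203\rho_1\mp0.347\rho_2-0.327\gamma$ on the two sides of $\frac12$. It is therefore bounded by $0.877$ in absolute value. Rejection in the limit requires $\sigma_f\|B^o\|_\infty\ge1.358\,\tau_f-0.877/\kappa$, and hence $\|B^o\|_\infty>2.2$. This has probability at most $2e^{-2(2.2)^2}<10^{-3}$. ∎

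**Remark 3.** In Corollary 1, $\vartheta_1>0>\vartheta_2$. With probability tending to one, $\hat\theta$ is thus an interior optimum in the familiar region $\omega,\alpha,\beta>0$, $\alpha+\beta<1$. The consistency theorems of Song (2025) are not contradicted, since their uniform assumptions exclude this region as a parameter set. Corollary 1 shows that this exclusion is essential.

The evidence for a break survives in the first $O(\sqrt n)$ residuals after it. This suggests short moving sums, as used by Bibinger et al. (2017) and Eichinger and Kirch (2018). For $l=\lfloor n^\rho\rfloor$ with $0<\rho<\frac12-\frac2p$, define
$$MS_n=\frac1{\sqrt l}\max_{n^{3/4}+l\le k\le n-l}\Big|\sum_{i=1}^l\{f(\hat\eta_{k+i})-f(\hat\eta_{k+1-i})\}\Big|.$$

**Corollary 2.** *Suppose that A1–A3 hold and the $\eta_t$ are i.i.d., with $\eta_{j,t}$ independent of $\mathcal F_{t-1}$. Let $f(x)=\min(x,M)$, and assume that $F$ is strictly increasing. Then $P(MS_n>\log n)$ tends to zero if $J=1$, and to one if $v$ almost surely has a jump in $(0,1)$.*

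*Proof.* If $J=1$, then (9), Lemma 1(vi) and Theorem 1 give $\hat h_t/v_t=1+O_P(n^{1/p-1/4})$ uniformly for $t\ge n^{3/4}$. Replacing $\hat\eta_t$ by $\eta_t$ thus changes $MS_n$ by $o_P(1)$. Hoeffding's inequality then gives $MS_n=O_P(\sqrt{\log n})$.

For $j\ge2$, take $k=\max I_{j-1}$. Since $l=o(\sqrt n)$, (2) and the law of large numbers give $MS_n/\sqrt l\ge|F(1/r_j)-F(1)|+o_P(1)$. This bound is positive in the limit when $r_j\ne1$. ∎

## 4 Concluding remark

Under A1–A4, the QMLE selects a memory of order $\sqrt n$, and the cumulated squared residuals then telescope to the fitted log-variance. Residual CUSUM statistics consequently stay bounded, and ordinary breaks can go undetected however long the sample is.

Our results are asymptotic and concern the Gaussian QMLE of order (1,1). They do not cover strongly clustered regimes that violate A4, or the density power divergence estimator recommended by Song (2025). Whether that estimator selects the same scale remains open.

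## 5 Appendix

We write $x\lesssim y$ when $x\le Cy$ for a constant $C$ free of $n$, $t$ and $\theta$. Primes on $\ell$ denote derivatives in $h$, and $W(y)=1+y+|\log y|$. For $\mu$ in a compact subset of $(0,\infty)$ and all $x\ge-\mu$,
$$\ell(y,\mu+x)\ \ge\ \ell(y,\mu)+\ell'(y,\mu)x+\tfrac12\ell''(y,\mu)x^2-CW(y)|x|^3.\tag{6}$$
For $|x|\le\mu/2$, this is Taylor's formula, and the error bound is two-sided. For $|x|>\mu/2$, it follows from $\ell(y,\cdot)\ge1+\log y$.

Consider one regime. Relabel its indices as $1,\dots,N$, drop $j$, and put $v_{N+1}=v_N$. By A1, for any sequence $\{f_t\}$,
$$\sum_{t\le k}f_t(\eta_t-1)=\sum_{t\le k}f_td_t+\sum_{t\le k}Z_t(f_{t+1}-f_t)+f_1Z_0-f_{k+1}Z_k.\tag{7}$$
Define
$$\nu_t=av_t(\eta_t-1)-\Delta_t,\qquad \xi_1=0,\qquad \xi_{t+1}=\beta\xi_t+\nu_t.\tag{8}$$
With $\mu_t=c+wv_t$, the filter decomposes exactly as
$$h_t=\mu_t+(h_1-\mu_1)e_t+w\xi_t,\qquad t\le N+1.\tag{9}$$
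Finally, put $s^2=s(a)^2=a+1/(na)$. We will use
$$ns^2=na+1/a\ge2\sqrt n,\qquad a+n^{-1/2}\lesssim s^2,\qquad 1+a\sqrt n\lesssim ans^2.\tag{10}$$

**Lemma 1.** *Assume A1–A3. Let $f_t=f(v_t,c,w)$, where $f$ is smooth on $(0,\infty)\times[0,1]\times[\frac12,2]$. With sums over $t\le N$, the following hold uniformly on $\mathcal N_n$:*

*(i) $\sum f_t(\eta_t-1)=O_P(\sqrt n)$.*

*(ii) $\sum f_t\xi_t=o_P(ns)$.*

*(iii) $\sum f_t\xi_t(\eta_t-1)=\sum f_tZ_t\nu_t+o_P(ns^2)$ and $\sum f_t\xi_t^2(\eta_t-1)=o_P(ns^2)$.*

*(iv) $\sum f_t\xi_t^2=\sum f_t\{v_tZ_t\nu_t+\nu_t^2/(2a)\}+o_P(ns^2)$.*

*(v) $\sum W(\eta_t)(e_t|\xi_t|+|\xi_t|^3)=o_P(ns^2)$ and $\xi_{N+1}=o_P(1)$.*

*(vi) On $\mathcal N_n(C)$, $\max_t|\xi_t|=O_P(n^{1/p-1/4})$.*

*Proof.* By A3, it suffices to work on $\{\chi_n=1\}$ for a fixed large constant in A2. On this event, we may insert the predictable factor $\chi_t$ in the $t$th term of every sum. All moments below refer to the terms so modified.

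Cover the range of $a$ by dyadic blocks $[b,2b]$. Write $R=\mathcal O(x)$ if, on each block, $E\sup_{c,w,a}|R|\lesssim x(b)$. Since $\sum_bs(b)\lesssim\sqrt{\delta_n}$, Markov's inequality shows that, for $x\in\{1,ns,ns^2\}$,
$$R=\mathcal O(xs)\quad\Longrightarrow\quad R=o_P(x)\text{ uniformly on }\mathcal N_n.\tag{11}$$

The weight sequences $\beta^i$ and $a\partial_a\beta^i$ have $\ell^1$ norm $O(1/a)$, $\ell^2$ norm $O(a^{-1/2})$ and bounded variation. Apply (7) to $\xi_t=\sum_i\beta^i\nu_{t-1-i}$ and to $a\partial_a\xi_t$. By Burkholder's inequality and A2, the terms in $d$, $Z$ and $\Delta$ have $L^p$ norms of order $\sqrt a$, $a+n^{-1/2}$ and $(na)^{-1/2}$, respectively. Integrating over a block, we obtain
$$\|a\partial_a\xi_t\|_p+\big\|\sup_a|\xi_t|\big\|_p\lesssim s,\qquad \big\|\sup_a|\xi_{t+1}-\xi_t|\big\|_p\lesssim a+n^{-1/2}.\tag{12}$$
Hölder's inequality and (11) now give (v), and a union bound gives (vi).

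The supremum of a smooth function on a box is bounded by a constant times the sum of the $L^1$ norms of its mixed derivatives of order at most one in each variable. Apply this in $(c,w,\log a)$, and use Doob's $L^2$ inequality for each derivative. Splitting $\Delta_t$ into its conditional mean and a martingale difference, we get, for $i=0,1,2$,
$$\max_k\Big|\sum_{t\le k}f_t\xi_t^id_t\Big|=\mathcal O(\sqrt n\,s^i),\qquad \sum f_t\xi_t^i\Delta_t=\mathcal O(s^i).\tag{13}$$
Since $|f_{t+1}-f_t|\lesssim|\Delta_t|$, (7) gives (i). For $i=1,2$, it gives
$$\sum f_t\xi_t^i(\eta_t-1)=\sum f_tZ_t(\xi_{t+1}^i-\xi_t^i)+\mathcal O(\sqrt n\,s^i).$$
By (10) and (12), the right side is $\sum f_tZ_t\nu_t+\mathcal O(ns^3)$ for $i=1$, and $\mathcal O(ns^3)$ for $i=2$. This proves (iii).

Next, for $i=1,2$,
$$\sum f_t(\xi_{t+1}^i-\xi_t^i)=f_{N+1}\xi_{N+1}^i-\sum\xi_t^i(f_{t+1}-f_t)-\sum(\xi_{t+1}^i-\xi_t^i)(f_{t+1}-f_t).$$
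As $f_{t+1}-f_t=(\partial_vf)_t\Delta_t+O(\Delta_t^2)$, the first two terms are $\mathcal O(s^i)$ by (12) and (13). The last is $\mathcal O(s^{i-1}(1+a\sqrt n))$. By (10),
$$\sum f_t(\xi_{t+1}^i-\xi_t^i)=\mathcal O(ans^{i+1}).\tag{14}$$
From (8),
$$a\xi_t=\nu_t-(\xi_{t+1}-\xi_t),\qquad a(2-a)\xi_t^2=2\beta\xi_t\nu_t+\nu_t^2-(\xi_{t+1}^2-\xi_t^2).$$
Multiply by $f_t$ and sum. Since $\sum f_t\nu_t=\mathcal O(1+a\sqrt n)$, the first identity gives $\sum f_t\xi_t=\mathcal O(ns^2)$, and hence (ii). Also, uniformly in $a$,
$$\sum|Z_t\nu_t|+a^{-1}\sum\nu_t^2=O_P(ns^2),\tag{15}$$
because $\sum\eta_t^2$ and $\sum Z_t^2$ are $O_P(n)$ and $\sum\Delta_t^2=O_P(1)$. The second identity, together with (iii) and (13)–(15), gives (iv). ∎

**Lemma 2.** *Under A1–A4, (1) and (2) hold for every sequence $n^{-1/4}\le\delta_n\to0$, with $Q_n^*=\sum_t\ell(Y_t,v_t)+O_P(\sqrt n)$.*

*Proof.* By (9), Lemma 1(v) and induction on $j$, the filter enters regime $j$ at the value $v(u_{j-1})+o_P(1)$, uniformly on $\mathcal N_n$. Since $na\to\infty$, the quantity $\tilde\mu_t=\mu_t+(h_1-\mu_1)e_t$ is uniformly within $o_P(1)$ of the main term in (2). Lemma 1(vi) then proves (2).

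Apply (6) at $\tilde\mu_t$ with $x=w\xi_t$, and replace $\tilde\mu_t$ by $\mu_t$ in the two derivatives. By Lemma 1(v), the total error is $o_P(ns^2)$. Hence, within the regime,
$$\sum\{\ell(Y_t,h_t)-\ell(Y_t,v_t)\}\ \ge\ E_1+E_2+E_3+o_P(ns^2),$$
with equality on $\mathcal N_n(C)$ by Lemma 1(vi). The three terms are as follows.

First, by Lemma 1(i),
$$E_1:=\sum\{\ell(Y_t,\mu_t)-\ell(Y_t,v_t)\}=\sum\phi(\mu_t/v_t)+O_P(\sqrt n|\zeta|).$$

Second, let $E_2:=\sum\{\ell(Y_t,\tilde\mu_t)-\ell(Y_t,\mu_t)\}$. Its summands are bounded by $O_P(1)(1+\eta_t)e_t$. Since $\sup_kk^{-1}\sum_{t\le k}\eta_t=O_P(1)$, the indices $t>T/a$ contribute $e^{-T/2}O_P(1)$ to $aE_2$. For $t\le T/a$, both $v_t$ and $\mu_t$ tend uniformly to $v(u_{j-1}+)$, and the ergodic theorem allows us to replace $\eta_t$ by $1$. Letting $T\to\infty$ in the resulting Riemann sum, we get
$$aE_2=\int_0^\infty\phi\big(1+(r_j-1)e^{-x}\big)dx+o_P(1)=\psi(r_j)+o_P(1).$$

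Third, the two derivative terms add up to
$$E_3:=\sum\Big\{\frac{w(\mu_t-v_t)}{\mu_t^2}\xi_t-\frac{wv_t}{\mu_t^2}\xi_t(\eta_t-1)+\frac{w^2(2v_t-\mu_t)}{2\mu_t^3}\xi_t^2+\frac{w^2v_t}{\mu_t^3}\xi_t^2(\eta_t-1)\Big\}.$$
Since $\mu_t-v_t$ is linear in $\zeta$, the first part is $o_P(ns|\zeta|)$ by Lemma 1(ii). Apply Lemma 1(iii) and (iv) to the other parts. By (15), we may then set $\zeta=0$ in their coefficients. Thus, up to $o_P(ns^2+n|\zeta|^2)$, $E_3$ equals
$$\sum\Big\{\frac{\nu_t^2}{4av_t^2}-\frac{Z_t\nu_t}{2v_t}\Big\}=\frac a4\sum\{(\eta_t-1)^2-2Z_t(\eta_t-1)\}+\frac1{4a}\sum\frac{\Delta_t^2}{v_t^2}+\frac12\sum(Z_t-\eta_t+1)\frac{\Delta_t}{v_t}.$$
The last sum is $O_P(\sqrt n)$ and does not depend on $\theta$, so we absorb it into $Q_n^*$. Over all regimes, the other two terms total $Ana+q/(4a)+o_P(ns^2)$.

Finally, $\sum_{t\le n}\phi(\mu_t/v_t)=\frac n2\zeta'(H+o_P(1))\zeta$. Since $A,K>0$ and $H$ is positive definite, all errors are negligible relative to the braces in (1). ∎

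The next lemma is a first-order statement of the kind obtained by Jensen and Lange (2009). We need it on the noncompact set $\Theta$, together with $n\hat a\to\infty$.

**Lemma 3.** *Under A1–A4, $n\hat a\to\infty$ and $(\hat c,\hat w,\hat a)\to(0,1,0)$ in probability.*

*Proof.* Lemma 2, applied at $\zeta=0$ and $a=n^{-1/2}$, gives
$$\frac1n\sum_t\ell(\eta_t,\hat h_t/v_t)\le1+o_P(1).\tag{16}$$
For integers $R\ge1$, let $\ell_R(y,x)=\inf_{x'>0}\{\ell(y,x')+R|x-x'|\}$. These functions are Lipschitz in $x$, are at least $1+\log y$, and increase to $\ell$. Let $\mathcal G$ consist of all $\ell_R$ and all $(y,x)\mapsto\log^+(Rx)$. Every subsequence has a further subsequence along which A3, (16) and the countably many ergodic limits used below hold almost surely. Fix such an outcome.

Take any filters with parameters $\theta_n\in\Theta$ and bounded initial values. Put $b_n=\max(a_n,1/n)$, $c_n=\omega_n/b_n$ and $w_n=\alpha_n/b_n$. Suppose that $(c_n,w_n,a_n)$ has a finite limit $(c,w,a)$ and that $na_n$ converges in $[0,\infty]$. We claim that, along a subsequence,
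$$\frac1n\sum_t\Phi(\eta_t,h_t/v_t)\to\int_0^1E\,\Phi\big(\eta_{j(u),0},x(u)\big)du\qquad\text{for all }\Phi\in\mathcal G.\tag{17}$$
Here $x(u)=c/v(u)+wm_{j(u)}(a)$ if $na_n\to\infty$. Otherwise $x(u)=h(u)/v(u)$ for a Lipschitz function $h\ge0$. The functions $v$ and $h$ are held fixed in the expectation.

To prove (17), note that we may change $\{h_t\}$ by a sequence of $\ell^1$ norm $o(n)$, and that the weights $\{b_n\beta_n^i\}_{i<n}$ sum to at most one.

If $a>0$, these weights converge in $\ell^1$. Approximate the limiting filter by finitely many rational weights and $c/v$ by rational step functions. The ergodic theorem gives (17).

If $a=0$, the filtered sequence of $Y_t-v_t$ has $\ell^1$ norm $o(n)$. Indeed, replacing $Y_t-v_t$ by its moving average of length $m$ changes the filtered sequence by $O(mb_nn)$ in $\ell^1$. By the ergodic theorem, that average has $\ell^1$ norm at most $n\epsilon_m+o(n)$, where $\epsilon_m\to0$. We may therefore replace $Y_t$ by $v_t$ in the filter. When $na_n\to\infty$, the result is within $o(n)$ of $\{c+wv_t\}$ in $\ell^1$. Otherwise its increments are $O(1/n)$, and the Arzelà–Ascoli theorem supplies $h$. The ergodic theorem again gives (17).

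Now take $\theta_n=\hat\theta$, and suppose that $c_n+w_n\to\infty$ along a subsequence. For each $R$, $\hat h_t$ is eventually at least $R$ times the filter with initial value zero and with $(c_n,w_n)$ normalized to sum to one. The limit $x(u)$ of that filter is positive for $u>0$. Since $\ell(y,x)\ge\log^+x-|\log y|$, (17) with large $R$ contradicts (16).

Hence $(c_n,w_n)$ is bounded. Apply (17) to $\ell_R$ and let $R\to\infty$. If $na_n$ stays bounded, (16) gives $\int_0^1\phi(h/v)\,du\le0$. Then $v=h$ is Lipschitz, contrary to A3. Thus $na_n\to\infty$, and every limit point satisfies $L(c,w,a)\le0$. By A4, $a=0$. Finally, $L(c,w,0)=\int_0^1\phi(w+c/v)\,du$ and $v$ is not constant, so $(c,w)=(0,1)$. ∎

**Proof of Proposition 1.** (i) Here $A>0$ and $L_j(c,w,a)=E\phi(c+wm_j(a))\ge0$. For $a>0$, $m_j(a)$ is nondegenerate. Thus $L=0$ would force $w=0$ and $v\equiv c$, contrary to A3.

(ii) Constants now depend only on $C_0$. Put $\epsilon=\max_j\|Z_{j,0}\|_4$, $\sigma_j^2=E(\eta_{j,0}\mid\mathcal F_{-1})$ and $y_j=m_j(a)-1$. By A1, $\|\sigma_j^2-1\|_4\le2\epsilon$ and $|S_j|\lesssim\epsilon$, so $A>0$ for small $\epsilon$. By (7) and Burkholder's inequality, $\|y_j\|_4\lesssim\sqrt a$. Stationarity gives
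$$E(\sigma_j^2-1)y_j=aEZ_{j,0}(\eta_{j,0}-1-y_j)=O(\epsilon a),$$
$$a(2-a)Ey_j^2=a^2\tau_j^2+2a(1-a)E(\sigma_j^2-1)y_j.$$
Hence $Ey_j^2\gtrsim a$ for small $\epsilon$.

Suppose that $L(c,w,a)\le0$ with $a>0$, and put $x_j=c/\bar v_j+w$. We have
$$L_j(c/\bar v_j,w,a)=E\,\ell(\sigma_j^2,x_j+wy_j)-1=E\phi\Big(\frac{x_j+wy_j}{\sigma_j^2}\Big)+E\log\sigma_j^2,$$
and $E\log\sigma_j^2\ge-C\epsilon^2$. Along any sequence of such configurations with $\epsilon\to0$, it follows that $x_j+wy_j\to1$ in probability. The variables $1+(w/x_j)y_j$ have mean one and are bounded in $L^4$, since $w\le x_j$. Uniform integrability gives $x_j\to1$ and $w^2Ey_j^2\to0$.

Thus $|x_j-1|+w\sqrt a$ is uniformly small when $\epsilon_0$ is small. Applying (6) at $x_j$, we obtain, for some $c_1>0$,
$$0\ge L(c,w,a)\ge c_1\sum_j\lambda_j\{(x_j-1)^2+w^2a\}-C\epsilon wa.$$
Since $a>0$, this gives $w\lesssim\epsilon$ and then $|x_j-1|\lesssim\epsilon$. Hence $|c/\bar v_j-1|\lesssim\epsilon$ for all $j$, and $\max_{i,j}|\log(\bar v_i/\bar v_j)|\lesssim\epsilon$. For small $\epsilon_0$, this contradicts the hypothesis. ∎
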